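# Quadratic Capelli identities on super Grassmannians, and the spectrum of supersymmetric Shimura operators

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Sahi and Salmasian [SS] constructed invariant differential operators $D_{\lambda,s}$ on the Grassmannian of $r$-planes in $\mathbb F^n$, for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ and $n\ge 2r$. They proved that the eigenvalues are Okounkov's interpolation polynomials $P_\lambda(\mu+\varrho;\frac d2,s-\varrho_1)$, up to a constant, where $d=\dim_{\mathbb R}\mathbb F$. They asked for an extension to Lie superalgebras. They also asked how their theorem is related to that of Sahi and Zhang [SZ], in which the same polynomials are the eigenvalues of Shimura operators.

The best results I know in the super setting are the following.

- Sahi, Salmasian and Serganova [SSS] solved the type $A$ Capelli eigenvalue problem for Jordan superalgebras.
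- Sahi and Zhu [SZhu], after partial results of Zhu [Zhu], computed the Harish-Chandra images of the Shimura operators of $(\mathfrak{gl}(2p|2q),\mathfrak{gl}(p|q)^{\oplus 2})$. They conjectured the same result for four more families of pairs, and asked about unequal $\mathfrak{gl}$ blocks.
- Reif, Sahi, Serganova and Sherman [RSSS] proved the Harish-Chandra isomorphism for supersymmetric spaces. We do not use it.

This paper answers both questions of [SS] and proves the conjecture of [SZhu].

- **Theorem A** strengthens the eigenvalue formula of [SS] to an explicit operator identity. It holds for superspaces of all dimensions, with no condition such as $n\geq 2r$. In the complex case it also allows two different ranks and two independent twists.
- **Theorem B** shows that on super Grassmannians the eigenvalues are the type $BC$ polynomials of Sergeev and Veselov. The theorem of [SS] is the case of purely even or purely odd spaces.
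- **Theorem C** identifies quadratic Capelli operators with Shimura operators through Howe duality. It computes the spectrum of the latter for all four conjectured families, including the exceptional ones, and for unequal $\mathfrak{gl}$ blocks.

Several ideas are borrowed. The modules $M_\nu$ of §5 come from [SZ, SZhu]. Recursions for generalized binomial coefficients appear in [OO, CS]. Gelfand invariants of ordinary dual pairs were compared by Itoh [It]. Interpolation in the dimension (§4) is the principle behind Deligne's categories.

## 2. Interpolation polynomials

Let $\theta\in\mathbb C\setminus\mathbb Q_{\le0}$, and put
$$H_\lambda=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\theta(\lambda'_j-i)+1\big).$$
Okounkov's polynomial $P_\lambda(x_1,\dots,x_n;\theta,\alpha)$ is taken to be $0$ if $\lambda_{n+1}>0$. Otherwise it has the following properties [Ok1, Ko].

- It is even and symmetric in $x$, and polynomial in $\alpha$. Its top term in $x$ is the monic Jack polynomial $P_\lambda(x_1^2,\dots,x_n^2)$.
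- It vanishes at $x_i=\nu_i+\theta(n-i)+\alpha$ unless $\lambda\subseteq\nu$. For generic $\alpha$ it is nonzero at $\nu=\lambda$.
- $P_\lambda(x_1,\dots,x_{n-1},\alpha;\theta,\alpha)=P_\lambda(x_1,\dots,x_{n-1};\theta,\alpha+\theta)$.

For $x\in\mathbb C^p$ and $y\in\mathbb C^q$ put
$$\langle a\rangle=\frac{u+a}{u-a},\qquad 
\Pi(x|y)=\prod_{i=1}^p\frac{\langle x_i+\theta/2\rangle}{\langle x_i-\theta/2\rangle}\prod_{j=1}^q\frac{\langle y_j-1/2\rangle}{\langle y_j+1/2\rangle}.$$
The product $\Pi$ is even in each $x_i$ and $y_j$. For a series $R=1+O(u^{-1})$ with commuting coefficients, let $\psi_k[R]$ be the coefficient of $u^{-2k-1}$ in $\log R$. For $f\in\mathbb C[\psi_0,\psi_1,\dots]$, write $f[R]$ for the value of $f$ at these coefficients.

**Lemma 1.** There is a unique $\mathbf I_\lambda\in\mathbb C[\psi_0,\dots,\psi_{|\lambda|}]$ such that, in any number of variables,
$$\mathbf I_\lambda\big[\langle\alpha-\theta/2\rangle\,\Pi(x)\big]=P_\lambda(x;\theta,\alpha)/H_\lambda .$$

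*Proof.* In $n$ variables, $\psi_0=2\alpha+(2n-1)\theta$. For $k\geq1$, $\psi_k$ equals $2\theta\sum x_i^{2k}$ plus terms of lower degree in $x$. So $\psi_0,\dots,\psi_n$ freely generate the ring of even symmetric polynomials with coefficients in $\mathbb C[\alpha]$. This defines $\mathbf I_\lambda$ for $n\ge|\lambda|$. Setting $x_n=\alpha$ turns both sides for $(n,\alpha)$ into those for $(n-1,\alpha+\theta)$. Hence one polynomial works for all $n$. ∎

Define
$$I_\lambda(x|y;\theta,\alpha)=\mathbf I_\lambda\big[\langle\alpha-\theta/2\rangle\,\Pi(x|y)\big].$$
For $m\in\mathbb C^{p+q}$, let $z(m;h)=(x|y)$ be given by
$$x_i=m_i+h-\theta(i-\tfrac12),\qquad y_j=-\theta m_{p+j}+h-\theta p+j-\tfrac12 .$$
Let $\mathcal H(p|q)$ be the set of partitions with $\nu_{p+1}\le q$. For such $\nu$ put $\nu^\natural=(\nu_1,\dots,\nu_p,(\nu'_1-p)_+,\dots,(\nu_q'-p)_+)$ and
$$R_\nu=\langle h-\theta p+q\rangle\,\Pi\big(z(\nu^\natural;h)\big).$$

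This series does not depend on $(p,q)$. Indeed, $R_\emptyset=\langle h\rangle$. Adding a box with content $c(i,j)=h+(j-\frac12)-\theta(i-\frac12)$ multiplies the series by
$$\frac{\langle c+\frac{1+\theta}2\rangle\langle c-\frac{1+\theta}2\rangle}{\langle c+\frac{1-\theta}2\rangle\langle c-\frac{1-\theta}2\rangle},$$
whether the box changes an $x_i$ or a $y_j$. Therefore
$$I_\lambda(\nu;h):=\mathbf I_\lambda[R_\nu]=I_\lambda\big(z(\nu^\natural;h);\,\theta,\;h-\theta p+q+\tfrac\theta2\big)\tag{1}$$
is the value of $P_\lambda/H_\lambda$ at the partition $\nu$. Thus $I_\lambda(x|y)$ is Okounkov's polynomial written in hook coordinates. Up to normalization and an affine change of variables, this is the Sergeev–Veselov polynomial [SV2, §6].

Put
$$\mathcal E_h(\nu)=2\sum_{(i,j)\in\nu}c(i,j)=\sum x_i^2-\theta^{-1}\sum y_j^2+\text{const},\qquad (x|y)=z(\nu^\natural;h),$$
where the constant is independent of $\nu$. Let $\binom\mu\lambda$ be the Jack binomial coefficient [OO]. We have the Pieri rule (cf. [CS])
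$$\big(\mathcal E_h(\nu)-\mathcal E_h(\lambda)\big)I_\lambda(\nu;h)=\sum_{|\mu|=|\lambda|+1}\binom\mu\lambda I_\mu(\nu;h).\tag{2}$$
To see this, take $q=0$ and $h$ generic. The left side has degree $2|\lambda|+2$ and vanishes for $|\nu|\le|\lambda|$. So it is a combination of the $I_\mu$ with $|\mu|=|\lambda|+1$. The coefficients follow from the top terms and the Jack identity $p_1P_\lambda/H_\lambda=\sum\binom\mu\lambda P_\mu/H_\mu$ of [OO].

For $(p|q)=(2|0)$ we allow every $\theta\notin\mathbb Z_{<0}$, and set $I_\lambda=P_\lambda/H_\lambda$. The weights in the tableau formulas of [Ko] are then coefficients of two-variable Jack polynomials, which are regular at such $\theta$. So (2) and the vanishing property persist by continuity.

## 3. Statement of the results

We use abstract index notation for superspaces. An indexed symbol is an even linear map defined on a tensor product of the given spaces and their duals. A repeated index is a contraction, and indices are moved by the Koszul sign rule. Thus $\delta_{aa}$ is a superdimension and $\operatorname{tr}$ is the supertrace.

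### 3.1 Gelfand invariants

Let $T$ be a superspace, and let $F_{ab}=e_{ab}$ be the generators of $\mathfrak{gl}(T)$. If $T$ has an even nondegenerate form, supersymmetric ($\epsilon=1$) or skew-supersymmetric ($\epsilon=-1$), let $F_{ab}=e_{ab}-e_{ab}^\dagger$ be the generators of $\mathfrak{osp}(T)$, where $\dagger$ is the adjoint.

The elements $\operatorname{tr}F^k=F_{a_1a_2}\cdots F_{a_ka_1}$ of the enveloping algebra are central. Define
$$\begin{aligned}
\mathfrak{gl}:&\quad\theta=1,\quad \kappa=\tfrac12\operatorname{sdim}T,&& G_T(u)=1+\operatorname{tr}(u-\kappa+F)^{-1};\\
\mathfrak{osp}:&\quad\theta=\tfrac12,\quad \kappa=\tfrac14(\operatorname{sdim}T-\epsilon),&& G_T(u)=1+\frac{2u\operatorname{tr}(2u-2\kappa+F)^{-1}-\epsilon}{2u+\epsilon/2}.
\end{aligned}$$

Suppose that
$$T=T_1\oplus\dots\oplus T_{p+q}\oplus T_0\oplus T_{-p-q}\oplus\dots\oplus T_{-1},\tag{3}$$
where $T_{\pm i}$ has dimension $1|0$ for $1\le i\le p$ and $0|\theta^{-1}$ for $i>p$. For $\mathfrak{osp}$ we require $T_i\perp T_j$ unless $i+j=0$.

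A vector in a module has **type** $m\in\mathbb C^{p+q}$ if the strictly upper triangular blocks kill it and the diagonal blocks act by the character
$$\sum_{i\le p}m_i(\operatorname{tr}_{T_i}-\operatorname{tr}_{T_{-i}})-\theta\sum_{i>p}m_i(\operatorname{tr}_{T_i}-\operatorname{tr}_{T_{-i}}).$$
These are the analogues of the highest weight vectors of the spherical modules $V_\mu$ of [SS].

### 3.2 Quadratic Capelli operators

Let $V,U,U'$ be superspaces of superdimensions $N,r,r'$. Their indices are $a,b$; $i,j$; and $k,l$, respectively. In this subsection $\kappa$ is the constant attached to $V$.

**Case O.** The space $V$ has an even nondegenerate supersymmetric form. Let $\mathcal W$ be the Weyl algebra of $\operatorname{Hom}(U,V)$, with coordinates $\xi_{ai}$ and derivatives $\partial_{ai}$. Put
$$Q_{ij}=\xi_{ai}\xi_{aj},\qquad \Delta_{ij}=\partial_{ai}\partial_{aj},\qquad E_{ij}=\xi_{ai}\partial_{aj}.$$
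The algebra $\mathfrak{osp}(V)$ acts by $F_{ab}=\xi_{ai}\partial_{bi}-\xi_{bi}\partial_{ai}$. Let $\mathcal J$ be the left ideal generated by the $E_{ij}+2s\delta_{ij}$.

**Case GL.** Let $\mathcal W$ be the Weyl algebra of $\operatorname{Hom}(U,V)\oplus\operatorname{Hom}(V,U')$, with coordinates $\xi_{ai},\xi'_{ak}$. Put
$$Q_{ik}=\xi_{ai}\xi'_{ak},\qquad\Delta_{ik}=4\partial_{ai}\partial'_{ak},\qquad E_{ij}=\xi_{ai}\partial_{aj},\qquad E'_{kl}=\xi'_{ak}\partial'_{al}.$$
The algebra $\mathfrak{gl}(V)$ acts by $F_{ab}=\xi'_{ak}\partial'_{bk}-\xi_{bi}\partial_{ai}$. Let $\mathcal J$ be the left ideal generated by the $E_{ij}+s\delta_{ij}$ and the $E'_{kl}+s'\delta_{kl}$.

Let $e_\pi$ be the central idempotent of the symmetric group algebra attached to a partition $\pi$. For $|\lambda|=n$ define, in the two cases,
$$D_\lambda=\tfrac1{n!}\,Q_{i_1i_2}\cdots Q_{i_{2n-1}i_{2n}}\;e_{2\lambda}\big(\Delta_{i_1i_2}\cdots\Delta_{i_{2n-1}i_{2n}}\big),$$
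$$D_\lambda=\tfrac1{n!}\,Q_{i_1k_1}\cdots Q_{i_nk_n}\;e_{\lambda}\big(\Delta_{i_1k_1}\cdots\Delta_{i_nk_n}\big).$$
The idempotents act by permuting the indices $i$. They project onto the $\lambda$-components in the decompositions [CW]
$$S(S^2A)=\bigoplus_\lambda\mathbb S_{2\lambda}A,\qquad S(A\otimes A')=\bigoplus_\lambda\mathbb S_\lambda A\otimes\mathbb S_\lambda A'.\tag{4}$$
So, exactly as in [SS], $D_\lambda$ is the Capelli operator with its coordinates replaced by $Q$ and its derivatives by $\Delta$.

**Theorem A.** *For all superspaces, all $s,s'\in\mathbb C$ and all partitions $\lambda$,*
$$D_\lambda\equiv(-4)^{|\lambda|}\,\mathbf I_\lambda[R]\pmod{\mathcal J}.$$
*In Case O, $R=\langle s-\kappa\rangle\langle r/2-\kappa\rangle\,G_V(u)$. In Case GL,*
$$R=\frac{u+\eta+\tau}{u+\eta-\tau}\cdot\frac{u-\sigma-\beta}{u-\sigma+\beta}\cdot G_V(u+\eta-\sigma),$$
*where $\eta=\frac{r'-r}2$, $\beta=\frac{N-r-r'}2$, $\tau=\frac{s+s'-N}2$ and $\sigma=\frac{s-s'}2$.*

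Now take $U'=U$ and $s'=s$. Let $X$ be the open set where $Q$ is invertible, and let $\Psi=\operatorname{Ber}Q$. Let $Y$ be the quotient of $X$ by $GL(U)$ in Case O, and by $GL(U)^2$ in Case GL.

This is the complexified super Grassmannian. It parametrizes the projectors of $V$ of rank $\dim U$, self-adjoint in Case O, and it is homogeneous under $OSp(V)$ or $GL(V)$. The operator $D_{\lambda,s}=\Psi^sD_\lambda\Psi^{-s}$ descends to $Y$.

**Theorem B.** *On $Y$,*
$$D_{\lambda,s}=(-4)^{|\lambda|}\,\mathbf I_\lambda\big[\langle s-\kappa\rangle\langle\theta r-\kappa\rangle\,G_V(u)\big].\tag{5}$$
*Suppose further that $\dim U=p|\theta^{-1}q$, and that $\dim V\ge2\dim U$ in each parity. Then:*

1. *$D_{\lambda,s}$ acts on every function of type $m$ by the scalar*
$$(-4)^{|\lambda|}\,I_\lambda\big(z(m;\kappa);\,\theta,\;s-\varrho_1\big),\qquad\varrho_1=\kappa-\theta/2 .$$
2. *For each $\mu\in\mathcal H(p|q)$ there is a nonzero regular function on $Y$ of type $\mu^\natural$.*
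3. *For each $s$, the $D_{\lambda,s}$ with $\lambda\in\mathcal H(p|q)$ form a basis of the invariant differential operators on $Y$.*

The functions on $Y$ need not form a semisimple module. Formula (5) describes the operator itself, including any Jordan blocks.

**Comparison with [SS].** Purely even spaces give $\mathbb F=\mathbb R$ in Case O and $\mathbb F=\mathbb C$ in Case GL, with $z(\mu;\kappa)=\mu+\varrho$.

Purely odd spaces in Case O give $\mathbb F=\mathbb H$. There the operator of [SS] indexed by $\lambda'$ is $(-2)^{|\lambda|}D_\lambda$, and $\Psi$ is the Moore determinant to the power $-2$. The case $d=4$, with $s$ the exponent of the Moore determinant, follows from the duality [SV2]
$$I_\lambda(\emptyset|y;\tfrac12,\alpha)=(-\tfrac12)^{|\lambda|}I_{\lambda'}(2y|\emptyset;2,\tfrac32-2\alpha).$$

Our constant is $(-4)^{|\lambda|}/H_\lambda$. The constant printed in the version of [SS] that I used has $\theta$ and $1/\theta$ interchanged. As a check, take $\mathbb F=\mathbb R$, $r=2$, $\lambda=(1,1)$, $s=-1$ and $\mu=0$. Then $D_\lambda=\frac23\det Q\det\Delta$, $\det\Delta(\det Q)=6N(N-1)$ and $P_\lambda=\frac38N(N-1)$. So the constant is $32/3=16/H_\lambda$.

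### 3.3 Shimura operators

Let $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be a Lie superalgebra, graded by the eigenvalues $-1,0,1$ of an element $Z\in\mathfrak k$. Let $B$ be an even nondegenerate invariant supersymmetric form. Suppose that $S(\mathfrak p^+)=\bigoplus W_\lambda$ is a multiplicity-free sum of irreducible $\mathfrak k$-modules.

Let $\ell\in\mathfrak p^-\otimes\mathfrak p^+$ be the corresponding component of the Casimir tensor of $B$. In $S(\mathfrak p^-)\otimes S(\mathfrak p^+)$, write
$$\exp\ell=\sum\ell_\lambda,\qquad \ell_\lambda\in S(\mathfrak p^-)\otimes W_\lambda.$$
Thus $\ell_\lambda$ is the canonical element of $W_\lambda^*\otimes W_\lambda$. The **Shimura operator** $L_\lambda\in\mathcal U(\mathfrak g)$ is its image under multiplication. For a character $\chi$ of $\mathfrak k$, put $\mathfrak k_\chi=\{K-\chi(K):K\in\mathfrak k\}$.

The **classical pairs** have $T=T_+\oplus T_-$ and $B(A,A')=\operatorname{tr}_T(AA')$.

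- **Case O.** Here $T_-=T_+^*$, $\epsilon=-1$, $\mathfrak g=\mathfrak{osp}(T)$, $\mathfrak k=\mathfrak{gl}(T_+)$ and $\mathfrak p^+=S^2T_+$. Put
$$\chi=t\operatorname{tr}_{T_+},\qquad R_{\mathfrak g}=\langle\tfrac t2+\tfrac14\rangle\langle-\tfrac14\rangle\,G_T(u).$$
- **Case GL.** Here $\mathfrak g=\mathfrak{gl}(T)$, $\mathfrak k=\mathfrak{gl}(T_+)\oplus\mathfrak{gl}(T_-)$ and $\mathfrak p^+=T_+\otimes T_-^*$. With $\eta=\frac12(\operatorname{sdim}T_--\operatorname{sdim}T_+)$, put
$$\chi=(\sigma+\tau)\operatorname{tr}_{T_+}+(\sigma-\tau)\operatorname{tr}_{T_-},\qquad R_{\mathfrak g}=\frac{u+\eta+\tau}{u+\eta-\tau}\,G_T(u-\sigma).$$

Given an Iwasawa decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak a\oplus\mathfrak k$, let $\pi_\chi:\mathcal U(\mathfrak g)\to S(\mathfrak a)$ be the projection along $\mathfrak n^-\mathcal U(\mathfrak g)+\mathcal U(\mathfrak g)\mathfrak k_\chi$. Let $\rho$ be half the supertrace of $\mathfrak a$ on $\mathfrak n^+$. The Harish-Chandra image is defined by $\mathrm{HC}(L)(\Lambda+\rho)=\pi_0(L)(\Lambda)$.

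We write the points of $\mathfrak a^*$ as
$$\sum x_i\gamma_i-\theta^{-1}\sum y_j\gamma_{p+j},$$
where $\gamma_1,\dots,\gamma_{p+q}$ are the strongly orthogonal roots specified in §8.

**Theorem C.**

*(i) For all classical pairs and all $\chi$ as above, $L_\lambda\equiv\mathbf I_\lambda[R_{\mathfrak g}]$ modulo $\mathcal U(\mathfrak g)\mathfrak k_\chi$.*

*(ii) For $T_+=U^*$ (and $T_-=U'$ in Case GL), the oscillator homomorphism $\omega:\mathcal U(\mathfrak g)\to\mathcal W$ satisfies $D_\lambda=(-4)^{|\lambda|}\omega(L_\lambda)$.*

*(iii) For the following pairs, $\mathrm{HC}(L_\lambda)=I_\lambda(x|y;\theta,\alpha)$.*
$$\begin{array}{llccc}
\mathfrak g&\mathfrak k&p|q&\theta&\alpha\\\hline
\mathfrak{gl}(2p+a|2q+b)&\mathfrak{gl}(p|q)\oplus\mathfrak{gl}(p+a|q+b)&p|q&1&\frac{1+a-b}2\\
\mathfrak{osp}(4q|2p)&\mathfrak{gl}(p|2q)&p|q&\frac12&\frac12\\
\mathfrak{osp}(4q+2|2p)&\mathfrak{gl}(p|2q+1)&p|q&\frac12&0\\
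\mathfrak{osp}(m+3|2n)&\mathfrak{gosp}(m+1|2n)&2|0&\frac{m-1}2-n&\frac12\\
D(2|1,t)&\mathfrak{gl}(1|2)&1|1&-\frac1t&\frac12\\
F(3|1)&\mathfrak{gosp}(2|4)&2|1&\frac32&\frac12
\end{array}$$
*In row 1, $a,b\geq0$. In row 4, $m,n\ge1$ and $\theta\notin\mathbb Z_{<0}$. In row 5, $t\neq0,-1$ and $\theta\notin\mathbb Q_{\le0}$. In rows 4–6, $B$ is scaled so that $(\gamma_1,\gamma_1)=2$.*

The excluded values of $\theta$ are exactly those for which $S(\mathfrak p^+)$ fails to be completely reducible and multiplicity-free [SSS], so that the $L_\lambda$ are not defined. Row 1 with $a=b=0$ is the theorem of [SZhu]. Rows 2, 4, 5 and 6 are their conjecture.

## 4. Transfer from even spaces

**Lemma 2.** Consider one of the following spaces:

- (a) the algebra $\mathcal W$;
- (b) $\mathcal U(\mathfrak g)/\mathcal U(\mathfrak g)\mathfrak k_\chi$ for a classical pair;
- (c) $\mathcal U(\mathfrak l)/\mathcal U(\mathfrak l)\mathfrak q_\chi$, where $\mathfrak l$ is $\mathfrak{gl}(T)$ or $\mathfrak{osp}(T)$, the subalgebra $\mathfrak q$ is block upper triangular, and $\chi$ is a combination of the supertraces of the diagonal blocks.

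Let $A$ be a linear combination of complete contractions of products of generators. Assume its coefficients are polynomials in the superdimensions and the parameters of $\chi$. Suppose that for each $M$, $A$ vanishes on a Zariski dense set of dimensions and parameters for which all the spaces are purely even of dimension at least $M$. Then $A=0$ for all superspaces and all parameters.

*Proof.* In index notation, the commutation relations are the same formulas for all superspaces. Use them to reorder every product.

In (a), move the derivatives to the right. In (b), use the order $\mathfrak p^-,\mathfrak p^+,\mathfrak k$. In (c), move $\mathfrak q$ to the right. In (b) and (c), then replace the generators of $\mathfrak k$ or $\mathfrak q$ by their values under $\chi$, which are multiples of $\delta$. A closed loop of $\delta$'s gives a superdimension.

None of these steps depends on the spaces. We obtain
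$$A=\sum_\Gamma a_\Gamma\,\Gamma,$$
a finite sum with universal polynomial coefficients $a_\Gamma$. Here $\Gamma$ runs over contraction patterns of ordered products.

In (c) only the empty pattern occurs. Indeed, a complete contraction has degree zero for the block grading, while all the remaining generators have negative degree.

In (a) and (b), factors of the same kind supercommute, so we may take the patterns up to isomorphism. For large even spaces these patterns are linearly independent. To see this, give different values to all contracted pairs of indices in $\Gamma$. The resulting PBW monomial occurs in $\Gamma$ with positive coefficient. It determines the pairing of the indices, so it occurs in no other pattern.

Hence each $a_\Gamma$ vanishes on a Zariski dense set, and is zero. ∎

**Lemma 3.** Let $T=T_1\oplus\dots\oplus T_k$ for $\mathfrak{gl}$, and $T=T_1\oplus\dots\oplus T_k\oplus T_0\oplus T_k^*\oplus\dots\oplus T_1^*$ for $\mathfrak{osp}$. Put
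$$\kappa_j=\kappa-\theta\operatorname{sdim}(T_1\oplus\dots\oplus T_j).$$
Suppose the block upper triangular subalgebra acts on a vector by the character $\sum_{j=1}^k t_j\operatorname{tr}_{T_j}$. Then $G_T(u)$ acts on it by
$$\prod_{j=1}^k\frac{u+t_j+\kappa_{j-1}}{u+t_j+\kappa_j}\quad(\mathfrak{gl}),\qquad\quad
\langle\kappa_k\rangle\prod_{j=1}^k\frac{\langle t_j/2+\kappa_{j-1}\rangle}{\langle t_j/2+\kappa_j\rangle}\quad(\mathfrak{osp}).$$
In particular, on a vector of type $m$,
$$G_T(u)=\langle\kappa-\theta p+q\rangle\,\Pi\big(z(m;\kappa)\big).\tag{6}$$

*Proof.* For even $T$ and a Borel subalgebra, these are the Perelomov–Popov formulas [Mo, §7.1], after an affine change of $u$. For larger even blocks the products telescope. Lemma 2(c), applied to each coefficient, gives the general case.

Formula (6) is the case of the decomposition (3). For $\mathfrak{gl}$, one multiplies the factors of $T_i$ and $T_{-i}$ together. ∎

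## 5. A recursion for Shimura operators

Let $\mathfrak g$ be as at the start of §3.3, and let $\chi$ range over a vector space of characters of $\mathfrak k$. Put
$$M_\nu=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak k+\mathfrak p^+)}(W_\nu\otimes\mathbb C_\chi).$$
Regard $S(\mathfrak p^-)\otimes S(\mathfrak p^+)$ as the space of normally ordered differential operators on $S(\mathfrak p^+)$, with $\ell$ giving the Euler operator $\mathsf E$. Then $\ell_\lambda$ gives the Capelli operator $C_\lambda$, normalized to be the identity on $W_\lambda$. We assume:

- **(H1)** The $W_\lambda\subset S^{|\lambda|}(\mathfrak p^+)$ are indexed by $\mathcal H(p|q)$.
- **(H2)** $C_\lambda$ acts on $W_\mu$ by $\binom\mu\lambda$.
- **(H3)** The Casimir element $\Omega$ of $B$ acts on $M_\nu$ by $2\mathcal E_h(\nu)+\mathrm{const}(\chi)$, where $h$ is a nonconstant affine function of $\chi$.

As a $\mathfrak k$-module, $M_\nu=S(\mathfrak p^-)\otimes W_\nu\otimes\mathbb C_\chi$. By Schur's lemma, the even vectors on which $\mathfrak k$ acts by $\chi$ form the line spanned by $v_\nu=\ell_\nu\otimes1$.

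**Proposition 4.**

1. $L_\lambda v_\nu=I_\lambda(\nu;h)\,v_\nu$.
2. For $w\in S^{|\nu|}(\mathfrak p^+)$ we have $wv_\nu=I_\nu(\nu;h)\operatorname{pr}_\nu(w)\otimes 1$, where $\operatorname{pr}_\nu$ is the projection onto $W_\nu$. The polynomial $I_\nu(\nu;h)$ in $h$ is nonzero.
3. Let $A\in\mathcal U(\mathfrak g)^{\mathfrak k}$ be even and depend polynomially on $\chi$. If $Av_\nu=I_\lambda(\nu;h)v_\nu$ for all $\nu$ and $\chi$, then $A\equiv L_\lambda$ modulo $\mathcal U(\mathfrak g)\mathfrak k_\chi$.

*Proof.* Since $L_\lambda$ is $\mathfrak k$-invariant, $L_\lambda v_\nu=f(\lambda)v_\nu$ for a scalar $f(\lambda)$ that is polynomial in $\chi$. We have $f(\emptyset)=1$. For degree reasons, $f(\lambda)=0$ when $|\lambda|>|\nu|$.

The map $w\mapsto wv_\nu$ gives a $\mathfrak k$-map $S^{|\nu|}(\mathfrak p^+)\to W_\nu$, so it equals $b\operatorname{pr}_\nu$ for a scalar $b$. Hence $f(\lambda)=b\,\delta_{\lambda\nu}$ when $|\lambda|=|\nu|$.

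The product $\ell\,\ell_\lambda$ is invariant, so it is a combination of the $\ell_\mu$ with $|\mu|=|\lambda|+1$. Its differential operator is $C_\lambda(\mathsf E-|\lambda|)$, which acts on such a $W_\mu$ by $\binom\mu\lambda$. Therefore
$$\ell\,\ell_\lambda=\sum_{|\mu|=|\lambda|+1}\binom\mu\lambda\ell_\mu.\tag{7}$$

Write $\Omega=\Omega_0+2L_{(1)}$ with $\Omega_0\in\mathcal U(\mathfrak k)^{\mathfrak k}$. By (H3), $\Omega_0$ acts on $W_\lambda\otimes\mathbb C_\chi$ by $2\mathcal E_h(\lambda)+\mathrm{const}(\chi)$. It acts by the same scalar on the quotient $W_\lambda v_\nu$. Write $\ell_\lambda=\sum w_i^-\otimes w_i^+$. Since $\Omega$ is central,
$$L_\lambda\Omega v_\nu=\sum w_i^-\,\Omega_0\,w_i^+v_\nu+2\sum w_i^-L_{(1)}w_i^+v_\nu .$$
The element $\sum w_i^-L_{(1)}w_i^+$ is the image of $\ell\,\ell_\lambda$. So (7) gives
$$\big(\mathcal E_h(\nu)-\mathcal E_h(\lambda)\big)f(\lambda)=\sum_{\mu\in\mathcal H(p|q),\ |\mu|=|\lambda|+1}\binom\mu\lambda f(\mu).\tag{8}$$

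By (2), the function $\lambda\mapsto I_\lambda(\nu;h)$ also satisfies (8), because only $\mu\subseteq\nu$ contribute to (2). It too vanishes when $|\lambda|\ge|\nu|$ and $\lambda\ne\nu$.

For $|\lambda|<|\nu|$, the factor on the left of (8) is $2h(|\nu|-|\lambda|)$ plus a constant. So for generic $h$, downward induction shows that a solution with this vanishing is determined by its value at $\nu$. Both of our solutions equal $1$ at $\emptyset$. Hence they are nonzero at $\nu$, and they coincide. Since both are polynomial in $\chi$, this proves parts 1 and 2.

For part 3, PBW identifies $\mathcal U(\mathfrak g)/\mathcal U(\mathfrak g)\mathfrak k_\chi$ with $S(\mathfrak p^-)\otimes S(\mathfrak p^+)$, compatibly with $\operatorname{ad}\mathfrak k$. So $A-L_\lambda\equiv\sum a_\mu L_\mu$, a finite sum with $a_\mu$ polynomial in $\chi$. If some $a_\nu\ne0$, choose one with $|\nu|$ minimal and apply both sides to $v_\nu$. This gives $a_\nu I_\nu(\nu;h)=0$, contradicting part 2. ∎

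## 6. Proofs of Theorem C(i), Theorem C(ii) and Theorem A

**Proof of C(i).** Write $\bar i$ for indices of $T_-=T_+^*$ in Case O, and $k$ for indices of $T_-$ in Case GL. Then $\ell=\frac14F_{\bar ij}\otimes F_{i\bar j}$ and $\ell=F_{ki}\otimes F_{ik}$, respectively.

By (4), $\ell_\lambda$ is obtained from $\ell^{|\lambda|}/|\lambda|!$ by applying $e_{2\lambda}$ or $e_\lambda$ to the $T_+$-indices of the $\mathfrak p^+$-factors. So $L_\lambda$ is a universal combination of complete contractions, as is $\mathbf I_\lambda[R_{\mathfrak g}]$. By Lemma 2(b), we may assume that $T_+$ and $T_-$ are even, of dimensions $r,r'\ge|\lambda|$.

Now (H1) is (4), and (H2) is the classical Capelli eigenvalue theorem [Sa, KS, Ok2]. Put $x_i=\nu_i+h-\theta(i-\frac12)$.

In Case O, take $h=\frac t2+\frac{2r+1}4$. The highest weight of $M_\nu$ is $(2\nu_i+t)_i$, and its $\rho$-shift is $(2x_i)_i$. So $\Omega$ acts by $2\sum x_i^2+\text{const}$, which is (H3). Lemma 3 gives $G_T=\langle\frac14\rangle\Pi(x)$ on $M_\nu$. Hence $R_{\mathfrak g}$ acts by $\langle h-\frac r2\rangle\Pi(x)=R_\nu$.

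In Case GL, take $h=\tau+\frac{r+r'}2$. The $\rho$-shifted highest weight is
$$(\sigma+x_1,\dots,\sigma+x_r,\ \sigma-x_{r'},\dots,\sigma-x_1).$$
This gives (H3), since $x_i$ is independent of $\nu$ for $i>\min(r,r')$. By Lemma 3, $R_{\mathfrak g}$ acts by
$$\frac{u+h-r}{u-h+r'}\ \prod_{i\le r}\frac{u+x_i+\frac12}{u+x_i-\frac12}\ \prod_{i\le r'}\frac{u-x_i+\frac12}{u-x_i-\frac12}.$$
The factors with $i>\min(r,r')$ telescope, and the result is $R_\nu$.

In both cases $\mathbf I_\lambda[R_{\mathfrak g}]$ acts on $M_\nu$ by $I_\lambda(\nu;h)$. Proposition 4(3) finishes the proof. ∎

**Proof of C(ii).** The oscillator homomorphism is given by $\omega(F_{ij})=-E_{ji}-\frac N2\delta_{ij}$, together with
$$\begin{aligned}
\text{O}:&\quad\omega(F_{i\bar j})=-\Delta_{ij},&&\omega(F_{\bar ij})=Q_{ij};\\
\text{GL}:&\quad\omega(F_{ik})=-\tfrac14\Delta_{ik},&&\omega(F_{ki})=Q_{ik},\qquad\omega(F_{kl})=E'_{kl}+\tfrac N2\delta_{kl}.
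\end{aligned}$$
The usual verification of the commutation relations is a calculation in index notation, so it holds for superspaces. In both cases $\omega\otimes\omega$ sends $\ell$ to $-\frac14$ times the contraction of $Q\otimes\Delta$. The claim follows from the description of $\ell_\lambda$ above. ∎

**Lemma 5.** In $\mathcal W$, with $\kappa$ the constant attached to $V$,
$$G_V(u)=\langle\kappa-\tfrac r2\rangle\langle-\tfrac14\rangle\,\omega\big(G_T(u)\big)\quad(\text{O}),$$
$$G_V(u)=\frac{u+N/2-r'}{u-N/2+r}\,\omega\big(G_T(u-\eta)\big)\quad(\text{GL}).$$

*Proof.* By Lemma 2(a), we may assume that the spaces are even, with $N>2r$ in Case O and $N>r+r'$ in Case GL.

The algebra $\mathcal W$ acts faithfully on polynomials. Both sides commute with $\omega(\mathfrak g)$ and with $\mathfrak o(V)$ or $\mathfrak{gl}(V)$. Under these two algebras, the polynomials are generated by joint highest weight vectors, whose weights are as follows [KV].

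In Case O, the weights are $(\mu_1,\dots,\mu_r,0,\dots,0)$ and $(-\mu_r-\frac N2,\dots,-\mu_1-\frac N2)$, for a partition $\mu$. Put $x_i=\frac12(\mu_i+\frac N2-i)$. Lemma 3 gives
$$G_V=\langle\kappa-\tfrac r2\rangle\,\Pi(x),\qquad G_T=\langle\tfrac14\rangle\,\Pi(-x_r,\dots,-x_1)=\langle\tfrac14\rangle\,\Pi(x).$$

In Case GL, for partitions $\mu$ and $\nu$, the weights are
$$(\nu_1,\dots,\nu_{r'},0,\dots,0,-\mu_r,\dots,-\mu_1)$$
and
$$(-\mu_r-\tfrac N2,\dots,-\mu_1-\tfrac N2,\ \nu_1+\tfrac N2,\dots,\nu_{r'}+\tfrac N2).$$
Put $a_i=\mu_i+\frac{N+1}2-i$ and $b_i=\nu_i+\frac{N+1}2-i$. By Lemma 3, both $G_T(u-\eta)$ and $\frac{u-N/2+r}{u+N/2-r'}G_V(u)$ act by
$$\prod_{i\le r}\frac{u-a_i+\frac12}{u-a_i-\frac12}\ \prod_{i\le r'}\frac{u+b_i+\frac12}{u+b_i-\frac12}.\qquad∎$$

**Proof of Theorem A.** Take $t=2s-N/2$ in Case O. Take $\tau,\sigma$ as in the theorem in Case GL. Then $\omega(\mathfrak k_\chi)$ generates $\mathcal J$, and Lemma 5 gives $\omega(R_{\mathfrak g})=R$. Apply $\omega$ to Theorem C(i) and use Theorem C(ii). ∎

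## 7. Proof of Theorem B

A local function $f$ on $Y$ pulls back to a function killed by $E$, and also by $E'$ in Case GL. By multiplicativity of the Berezinian, $\mathcal J$ kills $\Psi^{-s}f$. The $F_{ab}$ commute with $\Psi^{s}$. So Theorem A gives (5).

**Part 1.** Here $\theta r=\theta p-q$. By (6), the series in (5) acts on a function of type $m$ by $\langle s-\kappa\rangle\,\Pi(z(m;\kappa))$. Since $s-\kappa=(s-\varrho_1)-\theta/2$, the claim follows from the definition of $I_\lambda$.

**Part 2.** Choose a decomposition (3) of $V$, and put $V^\pm=\bigoplus_{i>0}V_{\pm i}$. Consider the entries of the block $V^+\to V^-$ of a projector, as functions on $Y$. They span a copy of $S^2V^+$ in Case O, and of $V^+\otimes(V^-)^*$ in Case GL. The stabilizer of the flag $V^+\subset V^+\oplus V_0$ acts on this span through its actions on $V^+$ and on $V/(V^+\oplus V_0)$.

Let $A:V^+\to V^-$ be invertible, and self-adjoint in Case O. The projector
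$$\frac12\begin{pmatrix}1&A^{-1}\\A&1\end{pmatrix}$$
on $V^+\oplus V^-$, extended by zero on $V_0$, is a point of $Y$ whose block is $A/2$. Hence the entries generate a free supercommutative algebra.

By (4), this algebra contains $\mathbb S_{2\mu}V^+$ or $\mathbb S_\mu V^+\otimes\mathbb S_\mu(V^-)^*$. For $\mu\in\mathcal H(p|q)$ this module is nonzero, and its highest weight vector has type $\mu^\natural$ [CW].

**Part 3.** The principal symbol of an invariant operator is determined by its value at a base point, and this value is invariant under the stabilizer. The stabilizer is a product of two general linear or two orthosymplectic supergroups.

By the first fundamental theorem (see [LZ]), its invariants are spanned by complete contractions of the off-diagonal blocks of $F$. Up to scalars, these contractions are products of the symbols of the $\operatorname{tr}F^{2k}$.

For the series in (5), $\psi_0$ is a scalar. For $k\ge1$, $\psi_k$ is a nonzero multiple of $\operatorname{tr}F^{2k}$ plus terms of lower order. By induction on the order, every invariant operator is a polynomial in $\psi_1,\psi_2,\dots$.

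For fixed $\psi_0$, the $\mathbf I_\lambda$ form a basis of $\mathbb C[\psi_1,\psi_2,\dots]$, because their top terms are nonzero multiples of the Jack functions in $p_k=\psi_k/2\theta$. So the $D_{\lambda,s}$ span. By (4), $D_{\lambda,s}=0$ unless $\lambda\in\mathcal H(p|q)$.

For $\lambda\in\mathcal H(p|q)$, the top term of $H_\lambda I_\lambda(x|y)$ is the Jack function evaluated at $p_k=\sum x_i^{2k}-\theta^{-1}\sum y_j^{2k}$. These super Jack polynomials are linearly independent [SV1]. The points $\mu^\natural$ are Zariski dense in $\mathbb C^{p+q}$, so parts 1 and 2 show that the operators are linearly independent. ∎

## 8. Proof of Theorem C(iii)

### Rows 1–3

Take the standard Cartan subspace $\mathfrak a$. In row 1, its generators interchange a basis vector of $T_+$ with one of $T_-$ of the same parity. In rows 2 and 3, there is one generator for each even basis vector of $T_+$, and one for each of $q$ disjoint pairs of odd basis vectors.

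The $\mathfrak a$-weight spaces of $T$ form a decomposition (3). The dimension of $T_0$ is $a|b$, $0|0$ and $0|2$ in the three rows. Let $\gamma_i$ be twice the weight of $T_i$. The block diagonal subalgebra is $\mathfrak m\oplus\mathfrak a$ with $\mathfrak m\subset\mathfrak k$, and $\mathfrak n^+$ consists of the strictly upper triangular blocks.

A vector of type $m$ is a vector of weight $\Lambda=\sum m_i\gamma_i$ killed by $\mathfrak m+\mathfrak n^+$. Summing the roots of the upper blocks shows that $\Lambda+\rho$ has coordinates $z(m;\kappa)$.

For $\chi=0$ we have $R_{\mathfrak g}=G_T$. So C(i) gives $\pi_0(L_\lambda)=\pi_0(\mathbf I_\lambda[G_T])$. A central element $A$ lies in $\mathcal U(\mathfrak m+\mathfrak a)+\mathfrak n^-\mathcal U(\mathfrak g)\mathfrak n^+$. Hence $\pi_0(A)(\Lambda)$ is its eigenvalue on a vector of type $m$. By (6),
$$\mathrm{HC}(L_\lambda)=I_\lambda(x|y;\theta,\alpha),\qquad\alpha=\kappa-\theta p+q+\tfrac\theta2=\tfrac12(1+\theta\operatorname{sdim}T_0).$$
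This gives the values in the table.

### Rows 4–6

This argument uses no central element other than $\Omega$.

**Input from [SSS].** These rows are Cases III–V of [SSS]. Its two main theorems give (H1) and (H2); the Capelli operators there are $|\lambda|!\,C_\lambda$. Its table of highest weights says that $W_\nu$ has highest weight
$$\Lambda_\nu=\sum\nu^\natural_i\gamma_i.$$
In the notation of [SSS], the $\gamma_i$ are:

- in row 4, $\gamma_{1,2}=\zeta\pm\varepsilon_1$;
- in row 5, the highest and lowest weights of $\mathfrak p^+$, which are its two even weights;
- in row 6, $\gamma_{1,2}=\zeta+\varepsilon_1\pm(\delta_1+\delta_2)$ and $\gamma_3=\zeta+3\varepsilon_1$.

These are the weights of a complete system of orthogonal idempotents $e_i$ of the Jordan superalgebra $\mathfrak p^+$. They give commuting $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$ with $\sum h_i=2Z$. Put $e=\sum e_i$, $f=\sum f_i$ and $\mathfrak a'=\operatorname{span}(h_i)$.

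By the Peirce decomposition, the roots of $\mathfrak a'$ in $\mathfrak g$ are $\pm\gamma_i$, of multiplicity $1|0$, and $\frac12(\pm\gamma_i\pm\gamma_j)$, of multiplicity independent of the signs. Order them by $\gamma_1>\dots>\gamma_{p+q}>0$, which is compatible with the Borel subalgebra of [SSS]. Then $\rho=\sum\rho_i\gamma_i$ with $\rho_{p+q}=\frac12$.

Let $\mathfrak n'\supset\mathfrak p^-$ be the sum of the negative root spaces. The Cayley transform $C=\exp\operatorname{ad}\frac\pi4(f-e)$ gives the Iwasawa decomposition, with $\mathfrak a=C\mathfrak a'$ and $\mathfrak n^-=C\mathfrak n'$. We identify $\mathfrak a$ with $\mathfrak a'$ through $C$.

**Step 1: verification of (H3).** Put $b_i=(\gamma_i,\gamma_i)\neq0$. For $\chi=0$, the Casimir element acts on $M_\nu$ by
$$\sum b_i\big((\nu^\natural_i+\rho_i)^2-\rho_i^2\big).\tag{9}$$
This is also the eigenvalue of $\Omega_0$ on $W_\nu$. The element $\Omega_0$ acts on $S(\mathfrak p^+)$ as an invariant differential operator of order at most $2$ that kills $1$. So it is a combination of the $C_\lambda$ with $|\lambda|=1,2$. We have $\binom\nu{(1)}=|\nu|$ and
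$$\binom\nu{(2)}+\binom\nu{(1,1)}=\binom{|\nu|}2,\qquad\binom\nu{(2)}-\theta\binom\nu{(1,1)}=\sum_{(i,j)\in\nu}\big(j-1-\theta(i-1)\big).$$
Since $\theta\ne-1$, (H2) shows that (9) is a combination of $|\nu|$, $|\nu|^2$ and $\mathcal E_0(\nu)$.

Neither (9) nor $\mathcal E_0$ contains a cross term $\nu_i^\natural\nu_j^\natural$, and $p+q\ge2$. So $|\nu|^2$ does not occur. Since $b_1=2$, (9) equals $2\mathcal E_{h_0}(\nu)$ for some $h_0$.

Comparing coefficients gives $b_i=2$ for $i\le p$ and $b_i=-2\theta$ for $i>p$. It also shows that $\Lambda_\nu+\rho$ has coordinates $z(\nu^\natural;h_0)$. The equality $\rho_{p+q}=\frac12$ then reads
$$h_0-\theta p+q+\tfrac\theta2=\tfrac12.\tag{10}$$

Now take $\chi=c\,B(Z,\cdot)$, whose weight is $c\sum\gamma_i/b_i$. Adding it increases every coordinate $x_i$ and $y_j$ by $c/2$. So $\Lambda_\nu+\chi+\rho$ has coordinates $z(\nu^\natural;h)$ with $h=h_0+c/2$, and (H3) holds.

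**Step 2: an Iwasawa eigenfunctional on $M_\nu$.** Let $w^*\in W_\nu^*$ be a lowest weight vector. Extend it to a functional on $M_\nu$ that vanishes on $\mathfrak p^-M_\nu$. It kills $\mathfrak n'M_\nu$, and $w^*(Hv)=(\Lambda_\nu+\chi)(H)\,w^*(v)$ for $H\in\mathfrak a'$.

Since $e$ acts locally nilpotently on $M_\nu$, we may define $\varphi=w^*\circ\exp(e)$. In $SL_2$,
$$\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}=\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}\sqrt2&0\\1/\sqrt2&1/\sqrt2\end{pmatrix}.$$
Hence $C=\exp(-\operatorname{ad}e)\circ C'$, where $C'$ preserves $\mathfrak n'$ and is the identity on $\mathfrak a'$ modulo $\mathfrak n'$. It follows that $\varphi$ kills $\mathfrak n^-M_\nu$, and that $\varphi(Hv)=(\Lambda_\nu+\chi)(H)\varphi(v)$ for $H\in\mathfrak a$. Since $\mathfrak k_\chi v_\nu=0$, we obtain
$$\varphi(L_\lambda v_\nu)=\pi_\chi(L_\lambda)(\Lambda_\nu+\chi)\;\varphi(v_\nu).\tag{11}$$

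**Step 3: $\varphi(v_\nu)\ne0$ for generic $c$.** View $w^*$ as a polynomial on $\mathfrak p^+$. By Proposition 4(2),
$$\varphi(v_\nu)=w^*\big(e^{|\nu|}v_\nu/|\nu|!\big)=I_\nu(\nu;h)\,w^*(e).$$
The polynomial $w^*$ is an eigenvector of $\mathfrak b'=\mathfrak a'\oplus(\mathfrak n'\cap\mathfrak k)$.

We claim that $[\mathfrak b',e]=\mathfrak p^+$. First, $[h_i,e]=2e_i$. Second, for $i<j$, $\mathfrak{sl}_2$-theory shows that $\operatorname{ad}e$ maps the root space of $\frac12(\gamma_j-\gamma_i)$ onto that of $\frac12(\gamma_j+\gamma_i)$. This proves the claim.

So the vector fields of $\mathfrak b'$ span the tangent space of $\mathfrak p^+$ at $e$. If $w^*(e)$ were zero, all derivatives of $w^*$ at $e$ would vanish, and $w^*$ would be zero. Hence $w^*(e)\ne0$.

**Conclusion.** By (11) and Proposition 4(1),
$$\pi_\chi(L_\lambda)(\Lambda_\nu+\chi)=I_\lambda(\nu;h_0+c/2)$$
for generic $c$. Both sides are polynomials in $c$, so the equality holds for all $c$.

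Put $c=0$. By (1) and (10), $\mathrm{HC}(L_\lambda)$ agrees with $I_\lambda(x|y;\theta,\frac12)$ at all the points $z(\nu^\natural;h_0)$. These points are Zariski dense, so the two polynomials are equal. ∎

For general $c$, the same argument gives the line bundle version of rows 4–6, with $\alpha=(1+c)/2$.

## References

- [CS] H. Chen, S. Sahi, *Interpolation polynomials, binomial coefficients, and symmetric function inequalities*, arXiv:2403.02490.
- [CW] S.-J. Cheng, W. Wang, *Howe duality for Lie superalgebras*, Compositio Math. 128 (2001).
- [It] M. Itoh, *Correspondences of the Gelfand invariants in reductive dual pairs*, J. Aust. Math. Soc. 75 (2003).
- [Ko] T. Koornwinder, *Okounkov's BC-type interpolation Macdonald polynomials and their q=1 limit*, arXiv:1408.5993.
- [KS] F. Knop, S. Sahi, *Difference equations and symmetric polynomials defined by their zeros*, IMRN (1996).
- [KV] M. Kashiwara, M. Vergne, *On the Segal–Shale–Weil representations and harmonic polynomials*, Invent. Math. 44 (1978).
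- [LZ] G. Lehrer, R. Zhang, *The first fundamental theorem of invariant theory for the orthosymplectic supergroup*, Comm. Math. Phys. 349 (2017).
- [Mo] A. Molev, *Yangians and Classical Lie Algebras*, AMS, 2007.
- [Ok1] A. Okounkov, *BC-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials*, Transform. Groups 3 (1998).
- [Ok2] A. Okounkov, *Quantum immanants and higher Capelli identities*, Transform. Groups 1 (1996).
- [OO] A. Okounkov, G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. 4 (1997).
- [RSSS] S. Reif, S. Sahi, V. Serganova, A. Sherman, *The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions*, arXiv:2606.11407.
- [Sa] S. Sahi, *The spectrum of certain invariant differential operators associated to a Hermitian symmetric space*, in Lie Theory and Geometry, Birkhäuser, 1994.
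- [SS] S. Sahi, H. Salmasian, *Quadratic Capelli operators and Okounkov polynomials*, arXiv:1609.00939.
- [SSS] S. Sahi, H. Salmasian, V. Serganova, *The Capelli eigenvalue problem for Lie superalgebras*, Math. Z. 294 (2020); arXiv:1807.07340.
- [SV1] A. Sergeev, A. Veselov, *Generalised discriminants, deformed Calogero–Moser–Sutherland operators and super-Jack polynomials*, Adv. Math. 192 (2005).
- [SV2] A. Sergeev, A. Veselov, *$BC_\infty$ Calogero–Moser operator and super Jacobi polynomials*, Adv. Math. 222 (2009).
- [SZ] S. Sahi, G. Zhang, *Positivity of Shimura operators*, arXiv:1606.05276.
- [SZhu] S. Sahi, S. Zhu, *Eigenvalues of supersymmetric Shimura operators and interpolation polynomials*, arXiv:2312.08661.
- [Zhu] S. Zhu, *Shimura operators for certain Hermitian symmetric superpairs*, J. Lie Theory 35 (2025).
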